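\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fundamental groups of curves of torus type with a large inner singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the two conjugate plane sextics of torus type with the set of singularities $(\bA_8\oplus\bA_5\oplus\bA_2)\oplus\bA_4$ have fundamental group $\Z_2*\Z_3$. They were the last irreducible simple sextics of torus type whose group had not been computed. It follows that, with the possible exception of one rigid curve, a single point $\bA_n$, $n\ge8$, forces the group of such a sextic to be $\Z_2*\Z_3$. We also extend Degtyarev's theorem on sextics with a point $\bA_{17}$ to curves of arbitrarily large degree, with no restriction on the outer singularities.
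\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
A plane sextic $B$ is of \emph{torus type} if it has an equation $F^3+G^2=0$ with $\deg F=2$ and $\deg G=3$. The common zeros of $F$ and $G$ are its \emph{inner} singular points, and the other singular points are \emph{outer}. In a set of singularities, the inner ones are enclosed in parentheses. A sextic is \emph{simple} if all its singular points are of type $\mathbf A$--$\mathbf D$--$\mathbf E$. By the \emph{group} of a plane curve $B$ we mean $\pi_1(\PP^2\setminus B)$.

By Zariski \cite{Z}, the group of an irreducible sextic of torus type maps onto
\[
\Gamma=\langle\sigma_1,\sigma_2\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\ (\sigma_1\sigma_2)^3=1\rangle\cong\Z_2*\Z_3 .
\]
Oka and Pho \cite{OP} computed the groups in the absence of outer singularities. Degtyarev \cite{D1} proved that the group equals $\Gamma$ whenever the inner singularities are $2\bA_8$ or $\bA_{17}$. Further computations, notably \cite{D2,D3}, were combined with the deformation classification by Akyol and Degtyarev \cite{AD}. In their list of irreducible simple sextics of torus type, the group is marked as unknown for exactly one set of singularities, $(\bA_8\oplus\bA_5\oplus\bA_2)\oplus\bA_4$ (nt104 in the tables of \cite{D1}). It is realized by a pair of complex conjugate curves and by no real curve. We settle this case.

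\begin{theorem}\label{th.new}
The group of an irreducible sextic of torus type with the set of singularities $(\bA_8\oplus\bA_5\oplus\bA_2)\oplus\bA_4$ is isomorphic to $\Gamma$.
\end{theorem}

Together with the results collected in \cite{AD}, this replaces the two points $\bA_8$ of \cite{D1} with one.

\begin{theorem}\label{th.A8}
Let $B$ be an irreducible simple sextic of torus type with a singular point $\bA_n$, $n\ge8$. If the set of singularities of $B$ is not $(\bA_8\oplus3\bA_2)\oplus\bA_4\oplus\bA_1$, in particular, if $B$ has at most three inner points, then $\pi_1(\PP^2\setminus B)\cong\Gamma$.
\end{theorem}

These theorems are proved in Sections \ref{s.simplify} and \ref{s.A8}. The excluded set is realized by a single rigid curve. A presentation of its group is known \cite{D3}, but we do not decide whether that group is $\Gamma$.

\subsection{Other results}
The part of Degtyarev's theorem that concerns $\bA_{17}$ is not specific to degree six.

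\begin{theorem}\label{th.all}
Let $p>q\ge2$ be coprime integers, $q$ a prime power, and let $F$, $G$ be ternary forms of degrees $q$, $p$, respectively. Assume that $F$ is irreducible and defines a rational curve with unibranch singularities only, and that this curve meets $\{G=0\}$ at a single point $P$, where $dG\ne0$. Then the curve $B=\{F^p+G^q=0\}$ is reduced and irreducible, and
\[
\pi_1(\PP^2\setminus B)\cong\Z_p*\Z_q .
\]
\end{theorem}

For example, one can take $F=yz^{q-1}-x^q$ and $G=y^p+FQ$, where $Q$ is any form of degree $p-q$ with $Q(0,0,1)\ne0$. For $q=2$, the theorem deals with curves of degree $2p$ with the inner point $\bA_{2p^2-1}$, and $p=3$ gives the irreducible sextics with an inner point $\bA_{17}$.

The first curves with the group $\Z_p*\Z_q$ for all coprime $p$, $q$ are due to Oka \cite{O}. Cogolludo-Agust\'{\i}n and Elduque \cite{CE1,CE2} obtained this group for the \emph{generic} members of a much wider class of pencils $\langle F^p,G^q\rangle$. What is new in Theorem \ref{th.all} is that $B$ may be a special member, with any outer singularities. The proof starts from the exact sequence used in those papers.

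\subsection{Contents of the paper}
In \S\ref{S.model}, we construct the sextic of Theorem \ref{th.new} and study its position with respect to a pencil of bitangent conics. As in \cite{D1}, the sextic is the pull-back of a simpler curve under a map of degree two. Our map is a different one, and the configuration in its target is real although the sextic is not. In \S\ref{S.main}, we apply the Zariski--van Kampen method to this pencil and simplify the resulting relations by hand. Theorem \ref{th.all} is proved in \S\ref{S.all}, and \S\ref{S.summary} records what remains open.

\section{The model}\label{S.model}

According to \cite[\S2.3]{AD}, the sextics in Theorem \ref{th.new} form two equisingular deformation families, interchanged by complex conjugation. Hence it suffices to construct one of them and compute its group.

\subsection{The double covering}\label{s.double}
Let $u_\pm=(-7\pm24i)/125$ and $\kappa=10125/4$, and put
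\begin{gather*}
R(u)=81u(125u^2+14u+5)=4\kappa u(u-u_+)(u-u_-),\\
N(s)=100s^3+3s^2+5 .
\end{gather*}
Expanding both sides, one checks that
\begin{equation}\label{eq.id}
N(s)^2-R(s^2)=-25(s-1)^5(5s+1).
\end{equation}
In affine coordinates $(x,y)$ in $\PP^2$, consider the polynomials
\[
u=xy+u_+,\quad X=ux,\quad Y=\kappa(u-u_-)y,\quad w=\frac{X+Y-3u-5}{100}.
\]
Let $B$ be the projective closure of the curve $w^2=u^3$. It is a sextic of torus type.

\begin{lemma}
The curve $B$ is irreducible, and its set of singularities is $(\bA_8\oplus\bA_5\oplus\bA_2)\oplus\bA_4$.
\end{lemma}

\begin{proof}
The leading form of $100w$ is $xy(x+\kappa y)$. Thus the cubic $\{w=0\}$ is nonsingular and transversal to the line at infinity at $P_8=(1:0:0)$ and $P_5=(0:1:0)$. On the conic $\{u=0\}$, parametrized by $y$, one has $100w=-\kappa u_-y-5$. So the conic meets the cubic with multiplicity $3$ at $P_8$, with multiplicity $2$ at $P_5$, and transversally at one affine point. These are inner points of types $\bA_8$, $\bA_5$, $\bA_2$. The other two points of $B$ at infinity are the distinct roots of $(x+\kappa y)^2-10^4xy$, and they are nonsingular.

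The map $(u,X,Y)$ embeds $\C^2$ as an open subset of the surface $4XY=R(u)$. This surface is the double covering of the $(u,w)$-plane ramified at the nonsingular curve $(100w+3u+5)^2=R(u)$. Parametrize the cuspidal cubic $w^2=u^3$ by $u=s^2$, $w=s^3$. By \eqref{eq.id}, it meets the ramification locus transversally at $s=-1/5$, with multiplicity five at $s=1$, and at no other affine point. Hence $B$ has exactly one outer singular point, of type $\bA_4$.

Distinct components of $B$ could meet only at $P_5$, with intersection index $3$. This is impossible for two curves whose degrees add up to six.
\end{proof}

\subsection{The pencil of conics}\label{s.pencil}
Denote by $\Phi_u$ the fibers of the map $u\colon\C^2\to\C$. If $R(u)\ne0$, then $\Phi_u$ is a cylinder, with the coordinate $\xi\in\C/2\pi i\Z$ defined by
\[
2X=\sqrt{R(u)}\,e^{\xi},\qquad 2Y=\sqrt{R(u)}\,e^{-\xi}.
\]
We take the positive square root for $u>0$. The circle $\{|X|=|Y|\}=\{\Re\xi=0\}$ is called the \emph{equator}. It divides $\Phi_u$ into the \emph{left half} $\{|X|\le|Y|\}$, whose end is $P_5$, and the \emph{right half} $\{|X|\ge|Y|\}$, whose end is $P_8$. The points of $B\cap\Phi_u$ are given by
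\begin{equation}\label{eq.points}
\cosh\xi=N(s)/\sqrt{R(u)},\qquad s^2=u .
\end{equation}
Such a point lies on the equator if and only if
\[
Z(s):=N(s)^2/R(s^2)\in[0,1].
\]

\begin{lemma}\label{lem.loop}
There is a simple closed curve $\Lambda_+$ in the $u$-plane, passing through $u=1$ and otherwise lying in $\{\Im u>0\}$, with the following properties.
\begin{enumerate}
\item If $\Im u>0$ and a point \eqref{eq.points} lies on the equator, then $u\in\Lambda_+$ and $\Re s>0$.
\item The interior of $\Lambda_+$ contains $u_+$ and the points $1+\epsilon e^{3\pi i/5}$ for small $\epsilon>0$.
\end{enumerate}
The conjugate statements hold in $\{\Im u<0\}$ for the conjugate curve $\Lambda_-$.
\end{lemma}

\begin{proof}
We describe the set $\Theta=Z^{-1}[0,1)$ in the Riemann sphere. One has
\[
Z'(s)=-4050\,s(s-1)^4(15s^2+4s+1)N(s)/R(s^2)^2 .
\]
In particular, $\infty$ is not a critical point; note that $Z(\infty)=80/81$. The polynomial $N$ has one real root $s_0$, and $s_0<-1/5$. Its other two roots have positive real part, since the sum of the three roots is $-3/100$.

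By \eqref{eq.id}, the real part of $\Theta$ is the open arc $I$ running from $1$ through $\infty$ to $-1/5$. The only critical point of $Z$ in $I$ is $s_0$, a nondegenerate minimum with value $0$. Hence $I$ is a connected component of $\Theta$.

No finite point of $\Theta$ is purely imaginary. Indeed, $s=0$ is a pole, and for imaginary $s\ne0$ one has $R(s^2)<0$. So $Z(s)\ge0$ requires $\Re N(s)=0$, that is, $s^2=-5/3$, and then $Z(s)=250000/239760>1$.

Every component of $\Theta$ maps onto $[0,1)$ and thus contains a root of $N$. Therefore, besides $I$, there are exactly two components, one in the open first quadrant and one in the open fourth quadrant. Since the roots of $15s^2+4s+1$ have negative real part, each of them contains only one critical point, a simple root of $N$. So each is an open arc, and by \eqref{eq.id} both its ends are at $s=1$.

Near $s=1$ one has $1-Z\sim c(s-1)^5$ with $c>0$. Hence the loop in the first quadrant leaves $s=1$ in the directions $2\pi/5$ and $4\pi/5$, and the sector between them is in its interior. Since $Z$ is real on the loop, the interior contains a pole, which can only be $\sqrt{u_+}$. Take for $\Lambda_+$ the image of this loop under $s\mapsto s^2$.
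\end{proof}

\section{Proof of Theorems \ref{th.new} and \ref{th.A8}}\label{S.main}

Let $\pi=\pi_1(\PP^2\setminus B)$, with $B$ as in Section \ref{s.double}. We choose generators in Section \ref{s.prelim}, find relations in Section \ref{s.relations}, and simplify them in Section \ref{s.simplify}. We do not need to know that the set of relations is complete.

\subsection{Preliminaries}\label{s.prelim}
We use the following standard fact; see \cite[Lemma 1.5]{N} and, for multiple fibers, \cite[\S2.3]{CE2}.

\begin{lemma}\label{lem.exact}
Let $V\to S$ be a surjective morphism from a smooth quasi-projective surface to a smooth curve, with connected generic fiber $\Phi$. Give each point of $S$ the orbifold index equal to the greatest common divisor of the multiplicities of the components of its fiber. Then the sequence $\pi_1(\Phi)\to\pi_1(V)\to\pi_1^{\mathrm{orb}}(S)\to1$ is exact.
\end{lemma}

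The map $u\colon\C^2\setminus B\to\C$ has no multiple fibers. Hence $\pi$ is generated by the loops in $\Phi_{u_0}\setminus B$, where $u_0=1-\epsilon$ and $\epsilon>0$ is small.

For $0<u<1$, the four points \eqref{eq.points} are located by means of \eqref{eq.id}.
\begin{itemize}
\item The two points with $s=\sqrt u$ are real, $\xi=\pm\eta$, $\eta>0$.
\item For $1/25<u<1$, the two points with $s=-\sqrt u$ are $\xi=\pm i\theta$, $0<\theta<\pi$. They merge at $\xi=0$ when $u=1/25$, since $N(-1/5)>0$.
\item For $0<u<1/25$, the latter two points are real, $\xi=\pm\eta'$, and $0<\eta'<\eta$, since $N(-\sqrt u)<N(\sqrt u)$.
\end{itemize}

Take $\xi=0$ in $\Phi_{u_0}$ for the base point, and compose loops from left to right. Let $\alpha$, $\alpha'$, $\beta$, $\beta'$ be the small counterclockwise loops about $\eta$, $-\eta$, $-i\theta$, $i\theta$, respectively, joined to the base point by straight segments. Let $\gamma$ be the loop that runs once down the equator, deviating slightly so as to pass to the left of $-i\theta$ and to the right of $i\theta$. (The words left and right always refer to the $\xi$-plane.) These five loops generate $\pi$.

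For odd $n=2k+1$, we write $\{g,h\}_n=1$ for the relation $(gh)^kg=(hg)^kh$.

\subsection{The relations}\label{s.relations}

\begin{lemma}\label{lem.rel}
The following relations hold in $\pi$:
\begin{alignat}{2}
&\{\alpha,\alpha'\}_5=1&\qquad&\text{(the fiber $u=1$)},\label{r1}\\
&\beta'=\beta&&\text{(the fiber $u=1/25$)},\label{r2}\\
&\{\alpha,\beta\}_9=1,\quad\gamma=(\beta\alpha)^3&&\text{(the fiber $u=0$)},\label{r3}\\
&\alpha^{-1}\gamma\alpha'=1&&\text{(the fiber $u=u_+$)},\label{r4}\\
&[\alpha,\ \alpha'\beta^{-1}\gamma\beta'\alpha^{-1}]=1&&\text{(the fiber $u=u_-$)}.\label{r5}
\end{alignat}
\end{lemma}

\begin{proof}
\emph{The fibers $u=1$ and $u=1/25$.}
Near $(u,\xi)=(1,0)$, the curve has the form $\xi^2\sim c(1-u)^5$, $c>0$, and $\alpha$, $\alpha'$ are standard generators of the local group. This gives \eqref{r1}. As $u$ decreases to $1/25$, the segment $[-i\theta,i\theta]$ shrinks to a nonsingular point of $B$, near which $\xi^2\sim c(1/25-u)$, $c>0$. This gives \eqref{r2}.

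Let $u$ bypass $1/25$ through the upper half-plane. The pair $\pm i\theta$ turns counterclockwise through $\pi/2$, so that $-i\theta$ moves into the right half and $i\theta$ into the left half. In the lower half-plane, the opposite happens. By Lemma \ref{lem.loop}(1), these two points never cross the equator while $u$ is not real. Therefore, the equator, oriented downwards, represents
\begin{equation}\label{eq.equators}
\gamma\ \text{ for $u$ just above $u_0$},\qquad
\beta^{-1}\gamma\beta'\ \text{ for $u$ just below $u_0$}.
\end{equation}

\emph{The fiber $u=0$.}
Move $u$ from $u_0$ to a small positive value, bypassing $1/25$ from above and keeping the base point at $\xi=0$. Then $\gamma$ becomes the equator, $\beta$ becomes the loop about $\eta'$, and $\alpha$ becomes the loop about $\eta$ whose tail passes above $\eta'$. Thus $\beta\alpha$ is the counterclockwise loop about the segment $[\eta',\eta]$.

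Near $P_8$, use the local coordinates $z=1/x$ and $\hat w=wz^3$. Along the branch of $B$ at $P_8$ one has $u\to0$, $w\to0$, $X\to5$, and $\hat w^2\sim125z^9$. In a small bidisk, the region
\[
\Omega=\{100|\hat w|\ge|z|^3,\ \hat w\ne0\}
\]
is therefore disjoint from $B$. It retracts to the punctured $\hat w$-axis, so the winding number of $\hat w$ identifies $\pi_1(\Omega)$ with $\Z$.

For small $u$, the set $D=\{|X|\ge1\}\subset\Phi_u$, completed by $P_8$, is a disk contained in the bidisk. Its positively oriented boundary is isotopic to $\gamma$ in $\Phi_u\setminus B$. The subset $\Delta=\{100|w|\le1\}\subset D$ is a disk about $X=5$ containing $[\eta',\eta]$, and the rest of $D\setminus P_8$ lies in $\Omega$. Inside the horn $\{100|w|\le1\}$, the cross-section $\Delta$ is isotopic to a cross-section $z=\mathrm{const}$, through disks meeting $B$ transversally at two points. Hence $\alpha$, $\beta$ are standard generators of the local group at $P_8$, and $\{\alpha,\beta\}_9=1$.

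On $D$, the function $\hat w$ has a simple zero in $\Delta$ and a double zero at $P_8$. So its winding numbers along $\partial\Delta$ and $\partial D$ are $1$ and $3$. Joining both circles to the base point along the real $\xi$-axis, we obtain $\gamma=(\beta\alpha)^3$.

\emph{The fiber $u=u_+$.}
Let $\tau$ be the counterclockwise half twist of $\Phi_{u_0}$ about $[-\eta,\eta]$. Explicitly, $\tau(\xi)=e^{i\pi\chi(|\xi|)}\xi$, where $\chi=1$ on $[0,2\eta]$ and $\chi=0$ on $[3\eta,\infty)$. Let $g$ be either of the loops \eqref{eq.equators}. The loop $\tau(g)$ leaves the base point upwards and turns clockwise about $\eta$. Then it follows $g$, turns counterclockwise about $-\eta$, and returns to the base point from below. The loop $\tau^{-1}(g)$ makes the mirror turns. Thus
\begin{equation}\label{eq.twist}
\tau(g)=\alpha^{-1}g\alpha',\qquad \tau^{-1}(g)=\alpha'g\alpha^{-1},\qquad \tau^{-1}(\alpha')=\alpha .
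\end{equation}

Let $u=1+\epsilon e^{it}$, with $t$ decreasing from $\pi$ to $3\pi/5$. Since $\eta^2\sim c(1-u)^5$, the pair $\pm\eta$ turns through $-\pi$. So the equator of the final fiber, transported back to $\Phi_{u_0}$, is $\tau(\gamma)$. By Lemma \ref{lem.loop}, we can now move $u$ to $u_+$ inside $\Lambda_+$, and the equator stays disjoint from $B$. As $xy=u-u_+$ tends to zero, the equator shrinks to the point $x=y=0$. This point is not in $B$, because $N(\pm\sqrt{u_+})\ne0$ by \eqref{eq.id}. Hence $\tau(\gamma)=1$, which is \eqref{r4}.

\emph{The fiber $u=u_-$.}
This time, let $t$ increase from $\pi$ to $7\pi/5$. By \eqref{eq.equators} and \eqref{eq.twist}, the equator of the final fiber corresponds to $\alpha'\beta^{-1}\gamma\beta'\alpha^{-1}$, and $\alpha$ corresponds to a loop in its left half. Move $u$ towards $u_-$ inside $\Lambda_-$. By Lemma \ref{lem.loop}, the left halves, each punctured at two points of $B$, form a locally trivial family.

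In the coordinates $(z,u)$, where now $z=1/y$, the curve $B$ is given by
\[
u(u-u_+)z^2+\kappa(u-u_-)=N(\pm\sqrt u)\,z .
\]
The numbers $N(\pm\sqrt{u_-})$ are distinct and nonzero. Hence $B\cup\{z=0\}$ has an ordinary triple point at $(0,u_-)$, with all branches transversal to the fibers. The complement of these three branches in a small neighborhood of $(0,u_-)$ is contained in $\C^2\setminus B$. The left half is a punctured disk about $z=0$ whose radius is of order $|u-u_-|^{1/2}$, so its boundary surrounds all three branches. Such a loop is central in the local group of an ordinary triple point. This gives \eqref{r5}.
\end{proof}

\subsection{Proof of Theorem \ref{th.new}}\label{s.simplify}
By Lemma \ref{lem.rel}, one has $\beta'=\beta$, $\gamma=(\beta\alpha)^3$, and $\alpha'=\gamma^{-1}\alpha$. So $\pi$ is generated by $\alpha$ and $\beta$, and the relation $\{\alpha,\beta\}_9=1$ implies that $\gamma^3=(\beta\alpha)^9$ is central.

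Put $\gamma_j=\alpha^j\gamma\alpha^{-j}$ for $j\in\Z$. Since $\beta^{-1}\gamma\beta=\gamma_1$, relation \eqref{r5} says that $\delta=\gamma_0^{-1}\gamma_2$ commutes with $\alpha$. Hence
\begin{equation}\label{eq.shift}
\gamma_{j+2}=\gamma_j\delta\quad\text{for all } j .
\end{equation}
Relation \eqref{r1} reads $\gamma_1^{-1}\gamma_3^{-1}\alpha^5=\gamma_0^{-1}\gamma_2^{-1}\gamma_4^{-1}\alpha^5$, that is,
\begin{equation}\label{eq.five}
\gamma_3\gamma_1=\gamma_4\gamma_2\gamma_0 .
\end{equation}

We first work modulo the central subgroup $\langle\gamma^3\rangle$, so that $\gamma_j^3=1$ for all $j$. Fix $j$ and put $\delta'=\gamma_j\delta\gamma_j^{-1}$ and $\delta''=\gamma_j^2\delta\gamma_j^{-2}$. By \eqref{eq.shift}, one has $(\gamma_j\delta)^3=(\gamma_j\delta^{-1})^3=1$. As in the classical computation with groups of exponent three, these relations become $\delta'\delta''=\delta^{-1}=\delta''\delta'$. Therefore $\delta$ commutes with $\gamma_j\delta\gamma_j^{-1}$ for every $j$. Using \eqref{eq.shift}, rewrite \eqref{eq.five} as
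\[
(\gamma_1\delta\gamma_1^{-1})\,\gamma_1^{-1}=(\gamma_2\delta\gamma_2^{-1})\,\delta^{-1}.
\]
Three of the four factors commute with $\delta$, and hence so does $\gamma_1$. Conjugating by $\alpha$, we see that all $\gamma_j$ commute with $\delta$, and the last equation reduces to $\gamma_1=\delta$. Thus $\gamma_1$ commutes with $\alpha$, all $\gamma_j$ are equal, and $\gamma=\delta=\gamma_0^{-1}\gamma_2=1$.

Returning to $\pi$, we have shown that $\gamma\in\langle\gamma^3\rangle$. In particular, $\gamma$ is central, and \eqref{eq.five} gives $\gamma^2=\gamma^3$. So $(\beta\alpha)^3=1$, and $\{\alpha,\beta\}_9=1$ turns into $\alpha\beta\alpha=\beta\alpha\beta$. Thus there is an epimorphism $\Gamma\to\pi$.

We conclude as in \cite{OP,D1}. The composition with Zariski's epimorphism $\pi\to\Gamma$ is a surjective endomorphism of $\Gamma$. Since $\Gamma$ is finitely generated and residually finite, it is Hopfian, and both maps are isomorphisms. \qed

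\subsection{Proof of Theorem \ref{th.A8}}\label{s.A8}
By \cite[\S\S2.3--2.5]{AD}, an irreducible simple sextic of torus type has group $\Gamma$ unless its set of singularities belongs to an explicit list. Only two sets in that list contain a point of Milnor number greater than six:
\[
(\bA_8\oplus\bA_5\oplus\bA_2)\oplus\bA_4\qquad\text{and}\qquad(\bA_8\oplus3\bA_2)\oplus\bA_4\oplus\bA_1 .
\]
The first is covered by Theorem \ref{th.new}, and the second is excluded. \qed

\section{Curves of higher degree}\label{S.all}

In this section we prove Theorem \ref{th.all}. Let $F$, $G$, $P$, $B$ be as in its statement, and let $\pi=\pi_1(\PP^2\setminus B)$. The idea is to look at the members of the pencil close to $\{F=0\}$, which stay away from the outer singular points of $B$.

\subsection{The pencil}
Every component of $\{G=0\}$ passes through $P$, so $G$ is irreducible. The generic fiber of
\[
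\phi=F^p/G^q\colon\PP^2\setminus P\to\PP^1
\]
is connected. Indeed, suppose that $\phi=\rho\circ\psi$, where $\rho$ is a rational function of one variable. As $F$ and $G$ are irreducible, $\rho$ has a single zero and a single pole. So $\deg\rho$ divides both $p$ and $q$.

The fibers over $0$ and $\infty$ have multiplicities $p$ and $q$. There is no third multiple fiber, by Lemma \ref{lem.exact}: the surface $\PP^2\setminus P$ is simply connected, whereas a sphere with at least three orbifold points is not. Applying the same lemma to $\PP^2\setminus B$, we get an exact sequence
\begin{equation}\label{eq.K}
1\to K\to\pi\to\Z_p*\Z_q\to1,
\end{equation}
where $K$ is the image of $\pi_1(\phi^{-1}(\epsilon))$ for small $\epsilon\ne0$.

\subsection{A neighborhood of the curve $F=0$}
Choose local coordinates at $P$ in which $G=y$ and $F=x^{pq}+yh(x,y)$. Let $U$ be a small closed Milnor ball, and put
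\[
\Omega=\{(x,y)\in U: 2|x|^{pq}<|y|^{q/p}\}.
\]
Since $p>q$, we may assume that $4|yh|\le|y|^{q/p}$ in $U$. Then $|\phi|<1$ on $\Omega$, so $\Omega$ is disjoint from $B$. Besides, $\Omega$ contains all points of $U\setminus P$ with $|\phi|<4^{-p}$. The group $\pi_1(\Omega)$ is generated by a loop $b$ along which $y$ has winding number one.

The curve $\{F=0\}$ is homeomorphic to a sphere, so its part outside the interior of $U$ is a closed disk. The boundary of this disk represents $b^{\pm pq}$ in $\pi_1(\Omega)$. Let $W$ be a regular neighborhood of the disk in $\PP^2\setminus\operatorname{Int}U$, so thin that $W\cap B=\varnothing$ and the solid torus $W\cap\partial U$ lies in $\Omega$. By the Seifert--van Kampen theorem,
\[
\pi_1(W\cup\Omega)=\langle b\mid b^{pq}=1\rangle .
\]
For small $\epsilon$, the fiber $\phi^{-1}(\epsilon)$ lies in $W\cup\Omega$. Hence, in $\pi$,
\begin{equation}\label{eq.b}
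K\subset\langle b\rangle,\qquad b^{pq}=1 .
\end{equation}

\subsection{End of the proof}
By \eqref{eq.K} and \eqref{eq.b}, the group $H_1(\pi)$ is finite. So $B$ has only one component, and it is reduced because it is not a multiple fiber. Thus $H_1(\pi)=\Z_{pq}$, and the epimorphism $H_1(\pi)\to H_1(\Z_p*\Z_q)$ is an isomorphism. Since $H_2(\Z_p*\Z_q)=0$, the five-term homology sequence of \eqref{eq.K} gives
\[
K=[\pi,K].
\]

On $\Omega$ one has $|F^p|<|G^q|$, so the class of $b$ in $H_1(\pi)$ is $q$ times that of a meridian. It follows that $K\subset\langle b^p\rangle$. Thus $K$ is cyclic of order dividing $q$, which is a power of a prime $\ell$. The action of $\pi$ on $K$ by conjugation factors through the $\ell$-group $H_1(\pi)/\langle b\rangle=\Z_q$. It is therefore trivial on $K/K^\ell$, a group of order $1$ or $\ell$. Hence $K=[\pi,K]\subset K^\ell$, and $K=1$. \qed

\section{Summary}\label{S.summary}

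With Theorem \ref{th.new} added to the lists of \cite{AD}, a presentation is known for the group of every irreducible simple sextic of torus type. For all these sextics but one, it is also known whether the group is $\Gamma$.

The remaining curve has the set of singularities $(\bA_8\oplus3\bA_2)\oplus\bA_4\oplus\bA_1$, and we have neither proved nor disproved that the exception in Theorem \ref{th.A8} can be removed. The model of \S\ref{S.model} does not apply to this curve, since it requires two inner points at which the conic and the cubic are tangent.

\end{document}
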